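\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\GL}{GL}

\title[Cartwright-Sturmfels ideals by counting]{Cartwright-Sturmfels ideals of graphs and linear spaces by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conca, De Negri, and Gorla proved that binomial edge ideals, multigraded homogenizations of linear spaces, and multiview ideals are Cartwright-Sturmfels. We give short, self-contained proofs of these results. For a binomial edge ideal, the generic initial ideal is found by counting the monomials of each multidegree in two ways. The other two families are treated together by a single induction, which also leads to their normality and Cohen-Macaulayness.
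\end{abstract}

\maketitle

\section*{Introduction}

A $\ZZ^n$-graded ideal is called Cartwright-Sturmfels (CS) if its multigraded generic initial ideal is radical. The notion was introduced by Conca, De Negri, and Gorla \cite{CDG2}, following work of Cartwright and Sturmfels \cite{CS}, and it depends only on the multigraded Hilbert function. In \cite[Theorems 2.1, 3.1, and 4.1]{CDG} the same authors established the CS property for three families of ideals. Our purpose is to reprove these theorems by computing the Hilbert functions directly.

\begin{enumerate}
\item {\bf Binomial edge ideals.} The ideal $J_G$ of a graph $G$ was introduced in \cite{HHHKR,O}. Its generic initial ideal was determined in \cite{CDG} by reducing $S$-polynomials, and a mistake in that proof was corrected in \cite{CDG3}. The simplest proof known to us is that of Conca, De Negri, and Welker \cite{CDW}, which also covers generalized binomial edge ideals. It takes as input the theorem of \cite{CS} for the complete graph, and passes to other graphs by using the structure of Gr\"obner bases of CS ideals. Our computation needs neither input. We observe that in degree $a$ both $J_G$ and the expected monomial ideal have codimension
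$$\prod_C\Big(1+\sum_{i\in C}a_i\Big),$$
where $C$ runs over the connected components of the subgraph induced on the support of $a$. The same count recovers the theorem of \cite{CDW} on generalized binomial edge ideals. \medskip

\item {\bf Closures of linear spaces.} The closure of a linear space in $(\PP^1)^n$ was studied by Ardila and Boocher \cite{AB}. For arbitrary products of projective spaces, the CS property is derived in \cite{CDG} from results of \cite{CDG2} on maximal minors and colon ideals, while normality and Cohen-Macaulayness come from a theorem of Brion \cite{Br}. We use instead an induction in which a general linear form is factored out or set to zero, followed by a shelling argument. \medskip

\item {\bf Multiview ideals.} These ideals arise in computer vision \cite{AST} and were studied in general by Li \cite{Li} and by Conca and Tsakiris \cite{CT}. They are covered by the argument used for (2).
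\end{enumerate}

Apart from textbook facts on generic initial ideals, Stanley-Reisner rings, and semigroup rings, everything we use is proved below. The statements are known, and our contribution is the route to them. Ideas taken from earlier work are credited where they occur.

\section{Hilbert functions and CS ideals}\label{S1}

Set $[n]=\{1,\dots,n\}$. For $a\in\NN^n$ and $A\subseteq[n]$ we write $a(A)=\sum_{i\in A}a_i$, $|a|=a([n])$, and $\supp(a)=\{i: a_i>0\}$.

Let $K$ be a field and let $S=K[x_{ij}: i\in[n],\ 0\le j<d_i]$ be graded by $\deg x_{ij}=e_i\in\ZZ^n$. We assume that $K$ is infinite. This is harmless, since Hilbert functions, initial ideals, and Betti numbers are preserved by field extensions, and reducedness and normality descend along them.

The variables of degree $e_i$ form the $i$-th \emph{block}. Generic initial ideals are taken with respect to the group $\prod_i\GL_{d_i}(K)$ and any term order with $x_{i0}<x_{i1}<\cdots$ for all $i$. We recall three standard facts, see \cite[Section 15.9]{E} and \cite{CDG1}. The ideal $\gin(I)$ is a Borel fixed monomial ideal. Every minimal prime of such an ideal has the form $P_c$, the ideal generated by the $c_i$ largest variables of the $i$-th block for $i\in[n]$. Finally, a monomial ideal is Borel fixed if it is closed under replacing a variable by a larger one in the same block.

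\begin{defn}
A $\ZZ^n$-graded ideal is \emph{CS} if it has the $\ZZ^n$-graded Hilbert function of a radical Borel fixed monomial ideal.
\end{defn}

The next proposition shows that this agrees with the definition in the introduction. It is due to Conca, De Negri, and Gorla \cite{CDG1,CDG2}. We include a proof for completeness, following their idea in part (1).

\begin{prop}\label{basic}
Let $I$ be a $\ZZ^n$-graded ideal with the Hilbert function of a radical Borel fixed monomial ideal $J$. Then:
\begin{itemize}
\item[(1)] $\gin(I)=J$. In particular, if $S/J$ is Cohen-Macaulay, so is $S/I$.
\item[(2)] $I$ and all its initial ideals are radical.
\item[(3)] $\reg(I)\le n$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $H$ be a Borel fixed monomial ideal. Filter $S/H$ with quotients $(S/Q)(-u)$, where each $Q$ is generated by variables, say $c_i(Q)$ of them in the $i$-th block. Substituting $z_i=1-t_i$ in $\HS(S/H,z)\prod_i(1-z_i)^{d_i}$ gives the polynomial $\sum (1-t)^u\,t^{c(Q)}$. Each $Q$ contains a minimal prime of $H$, and each minimal prime occurs as some $Q$. Hence the monomials of this polynomial that are minimal under divisibility are the $t^c$ with $P_c$ a minimal prime of $H$. So the Hilbert function of $H$ determines $\sqrt H$. It follows that $\gin(I)\subseteq\sqrt{\gin(I)}=J$, and the Hilbert functions force equality.

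(2) An ideal with a radical initial ideal is radical, so $I$ is radical by (1). This applies equally to the initial ideals of $I$, which have the same Hilbert function.

(3) By (1) it suffices to bound $\reg(J)$. Let $\Delta$ be the simplicial complex of $J$. By Hochster's formula \cite[Corollary 5.12]{MS} we must show that its induced subcomplexes $\Delta_W$ have no reduced homology in degrees $\ge n-1$. Suppose that $W$ contains variables $x<x'$ of the same block. As $J$ is an intersection of primes $P_c$, we may add $x$ to any face containing $x'$. So the link of $x'$ in $\Delta_W$ is a cone or is void, and deleting $x'$ does not change the homology. This reduces us to $|W|\le n$, where the claim is clear.
\end{proof}

\section{Binomial edge ideals}\label{S2}

In this section $S=K[x_1,\dots,x_n,y_1,\dots,y_n]$, with $\deg x_i=\deg y_i=e_i$ and $x_i>y_i$. Let $G$ be a graph on $[n]$, and denote by $G_A$ the subgraph induced on $A\subseteq[n]$. Set $\Delta_{ij}=x_iy_j-x_jy_i$ and
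\begin{align*}
J_G&=(\Delta_{ij} : \{i,j\}\text{ is an edge of }G),\\
M_G&=(y_{p_1}\cdots y_{p_v}x_ix_j : i,p_1,\dots,p_v,j\text{ is a path in }G).
\end{align*}
Here $v\ge0$ and the vertices of a path are distinct.

\begin{thm}[{\cite[Theorem 2.1]{CDG}}]\label{edge}
One has $\gin(J_G)=M_G$. In particular $J_G$ is CS, all its initial ideals are radical, and $\reg(J_G)\le n$.
\end{thm}

The regularity bound was first proved by Matsuda and Murai \cite{MM}. Step 1 below is the usual count of classes of monomials modulo a pure difference binomial ideal. Rather, Pirzada, and Aijaz \cite{RPA} use the same classes to compute the Hilbert series for a particular family of graphs. Splitting the support of a degree into components also occurs in \cite{CDW}, and the inclusion in Step 3 is the easy half of the proof in \cite{CDG}. The point is that the count in Step 2 replaces the other half.

\begin{proof}
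Fix $a\in\NN^n$ and let $C_1,\dots,C_r$ be the vertex sets of the connected components of $G_{\supp(a)}$. The monomials of degree $a$ are the $x^by^{a-b}$ with $0\le b\le a$. Call $(b(C_1),\dots,b(C_r))$ the \emph{type} of $x^by^{a-b}$. The number of types is
$$\tau=\prod_{k=1}^r\big(1+a(C_k)\big).$$

\emph{Step 1: monomials of the same type are congruent modulo $J_G$, and $\dim_K(S/J_G)_a=\tau$.} Write a monomial of degree $a$ as a word in the letters $x,y$, with $a_i$ positions assigned to the vertex $i$. Swapping the letters in two positions whose vertices are equal or adjacent does not change the class of the monomial modulo $J_G$. The transpositions along the edges of a connected graph generate the symmetric group, so the letters over each $C_k$ can be permuted at will. This proves the first claim. On the other hand, $(J_G)_a$ is spanned by binomials $w\Delta_{ij}$ with $w$ a monomial and $\{i,j\}$ an edge of $G_{\supp(a)}$, and the two terms of such a binomial have the same type. Hence $(S/J_G)_a$ has a basis indexed by the types.

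\emph{Step 2: $\dim_K(S/M_G)_a=\tau$.} The monomial $x^by^{a-b}$ lies in $M_G$ if and only if some $C_k$ contains two vertices $i\ne j$ with $b_i,b_j>0$. Necessity is clear. For sufficiency, take a shortest path in $G_{\supp(a)}$ joining two such vertices. Its interior vertices $p$ have $b_p=0<a_p$, so the corresponding generator divides $x^by^{a-b}$. Thus a monomial outside $M_G$ is obtained by choosing, for each $k$, either $b=0$ on $C_k$, or a single vertex $i\in C_k$ and a value $1\le b_i\le a_i$. This gives $1+a(C_k)$ choices for each $k$.

\emph{Step 3: $M_G\subseteq\gin(J_G)$.} Let $i,p_1,\dots,p_v,j$ be a path and $d=e_{p_1}+\dots+e_{p_v}$. For every monomial $w$ of degree $d$ the two terms of $w\Delta_{ij}$ have the same type, so $S_d\,\Delta_{ij}\subseteq J_G$ by Step 1. A multigraded change of coordinates $g$ preserves $S_d$, whence
$$y_{p_1}\cdots y_{p_v}\,g(\Delta_{ij})\in g(J_G).$$
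For general $g$ the polynomial $g(\Delta_{ij})$ involves $x_ix_j$, which is the largest monomial of its degree. This proves the inclusion.

By Steps 1 and 2 the ideals $M_G\subseteq\gin(J_G)$ have the same Hilbert function, so they are equal. Since $M_G$ is squarefree, $J_G$ is CS, and Proposition~\ref{basic} gives the last two assertions.
\end{proof}

The count extends to the generalized binomial edge ideals of Rauh \cite{R}. Return to the ring $S$ of Section~\ref{S1}, with $d_i=m$ for all $i$, and let $J_{G,m}$ be generated by the minors $x_{ij}x_{kl}-x_{il}x_{kj}$ with $\{i,k\}$ an edge of $G$. For a monomial $u$ and an index $i$ in the support of its degree, let $h_i=h_i(u)$ be the largest $j$ such that $x_{ij}$ divides $u$.

\begin{prop}[\cite{CDW}]
The ideal $J_{G,m}$ is CS, with generic initial ideal
$$M=\Big(\prod_{i\in A}x_{ib_i} : G_A\text{ is connected and }b(A)\ge m\Big).$$
\end{prop}

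\begin{proof}
Step 1, with the letters $0,\dots,m-1$, shows that $(S/J_{G,m})_a$ has a basis indexed by the choices of a multiset of $a(C_k)$ letters for each $k$. A monomial of degree $a$ lies outside $M$ exactly when $h(C_k)<m$ for all $k$. Given such a monomial, go through the vertices $i$ of $C_k$ in order. List the $a_i$ letters at $i$ increasingly, add to each the sum of the $h_{i'}$ over the earlier vertices $i'$ of $C_k$, and concatenate. The result is a weakly increasing sequence of $a(C_k)$ letters ending in $h(C_k)$, and every weakly increasing sequence of $a(C_k)$ letters arises exactly once. So $J_{G,m}$ and $M$ have the same Hilbert function. As $M$ is radical and Borel fixed, Proposition~\ref{basic} applies.
\end{proof}

\section{Products of linear spaces}\label{S3}

In this section we prove one statement that covers the two remaining families. Let $R$ be a standard graded polynomial ring over $K$ and let $V=(V_1,\dots,V_n)$ be a sequence of subspaces of $R_1$. For $A\subseteq[n]$ and $a\in\NN^n$ set
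$$V_A=\sum_{i\in A}V_i,\qquad \rho(A)=\dim_KV_A,\qquad V^a=V_1^{a_1}\cdots V_n^{a_n}\subseteq R_{|a|}.$$
Let $S$ be as in Section~\ref{S1} and let $\lambda_i:S_{e_i}\to V_i$ be surjective linear maps. Denote by $P$ the kernel of the $K$-algebra map $S\to R[s_1,\dots,s_n]$ sending $x_{ij}$ to $\lambda_i(x_{ij})s_i$, so that $S/P\cong\bigoplus_aV^as^a$. Consider the radical Borel fixed ideal
$$N=\Big(\prod_{i\in A}x_{ib_i} : \emptyset\ne A\subseteq[n]\text{ and }b(A)\ge\rho(A)\Big)\subseteq S.$$

\begin{thm}\label{linear}
The ideal $P$ is CS with $\gin(P)=N$, and $S/P$ is a normal Cohen-Macaulay domain.
\end{thm}

Call a monomial $u$ of degree $a$ in the variables $x_{ij}$, $j\in\NN$, \emph{$V$-standard} if $h=h(u)$ satisfies
\begin{equation}\label{std}
h(A)<\rho(A)\quad\text{for all }\emptyset\ne A\subseteq\supp(a).
\end{equation}
Since $\rho(\{i\})\le d_i$, these are exactly the monomials of $S$ outside $N$. Let $\sigma(V,a)$ be the number of them in degree $a$.

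For $f\in R$ let $\nu_A(f)$ be the order of $f$ with respect to the ideal generated by $V_A$. This ideal is generated by variables in suitable coordinates, so $\nu_A$ is a valuation. Set
$$W(V,a)=\{f\in R_{|a|} : \nu_A(f)\ge a(A)\text{ for all }A\subseteq[n]\}.$$
Clearly $V^a\subseteq W(V,a)$.

\begin{lemma}\label{count}
One has $V^a=W(V,a)$, and this space has dimension $\sigma(V,a)$.
\end{lemma}

The first equality is the degree $|a|$ part of the primary decomposition of Conca and Herzog \cite{CH}. A formula equivalent to the second was derived by Conca and Tsakiris \cite{CT} from linear resolutions. We obtain both at once by deletion and contraction, a method familiar from the theory of power ideals \cite{AP}.

\begin{proof}
We use induction on $|a|+\dim_KR_1$, the case $a=0$ being trivial. Choose $k$ with $a_k>0$. If $V_k=0$, then both spaces and $\sigma(V,a)$ vanish. Otherwise, as $K$ is infinite, there is a non-zero $v\in V_k$ that lies in $V_A$ only when $V_k\subseteq V_A$. Let $\bar V$ be the image of $V$ in $R/(v)$. Its rank function $\bar\rho(A)$ equals $\rho(A)-1$ if $V_k\subseteq V_A$, and $\rho(A)$ otherwise. We claim that
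\begin{align}
\dim V^a&\ge\dim V^{a-e_k}+\dim\bar V^a,\label{r1}\\
\dim W(V,a)&\le\dim W(V,a-e_k)+\dim W(\bar V,a),\label{r2}\\
\sigma(V,a)&=\sigma(V,a-e_k)+\sigma(\bar V,a).\label{r3}
\end{align}
By induction the three right-hand sides are equal, so the lemma follows from the claim and the inclusion $V^a\subseteq W(V,a)$.

Reduction modulo $v$ maps $V^a$ onto $\bar V^a$ and kills $vV^{a-e_k}$. This gives \eqref{r1}.

It also maps $W(V,a)$ into $W(\bar V,a)$. Let $vf$ be in the kernel. If $V_k\not\subseteq V_A$, then $\nu_A(f)=\nu_A(vf)\ge a(A)$. If $V_k\subseteq V_A$, then
$$\nu_A(f)=\nu_{A\cup\{k\}}(vf)-1\ge a(A\cup\{k\})-1\ge(a-e_k)(A).$$
Hence $f\in W(V,a-e_k)$, which gives \eqref{r2}.

For \eqref{r3}, let $u$ be a monomial of degree $a$. Suppose first that $x_{k0}$ divides $u$. Then $u$ is $V$-standard if and only if $u/x_{k0}$ is. Indeed, for $a_k>1$ the conditions \eqref{std} are the same for both. For $a_k=1$ we have $h_k=0$, and the conditions with $k\in A$ follow from the others because $\rho$ is monotone and $\rho(\{k\})>0$.

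Suppose now that $x_{k0}$ does not divide $u$. Replacing each $x_{kj}$ by $x_{k,j-1}$ turns $u$ into an arbitrary monomial $u'$ of degree $a$, with $h(u')=h(u)-e_k$. Then $u$ is $V$-standard if and only if $u'$ is $\bar V$-standard. Indeed, if $k\in A$, both sides of \eqref{std} drop by one. If $V_k\not\subseteq V_A$, neither side changes. For the remaining sets $A$, the condition follows from the one for $A\cup\{k\}$, both for $V$ and for $\bar V$, since the two sets have the same rank. This proves \eqref{r3}.
\end{proof}

The next lemma is the standard proof of the polymatroid exchange property \cite{Ed}, combined with a lexicographic order as in \cite{HT}.

\begin{lemma}\label{shell}
The ring $S/N$ is Cohen-Macaulay.
\end{lemma}

\begin{proof}
A block with $V_i=0$ lies in $N$ and may be discarded, so assume that all $V_i\neq0$. Let $\cP$ be the set of $b\in\NN^n$ with $b(A)<\rho(A)$ for all $A\ne\emptyset$. By \eqref{std}, the simplicial complex of $N$ has the facets $F_b=\{x_{ij}: j\le b_i\}$ with $b$ maximal in $\cP$. By \cite[Theorem 5.1.13]{BH} it suffices to show that this complex is pure and shellable.

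Fix a maximal $b$, and call a non-empty set $A$ \emph{tight} if $b(A)=\rho(A)-1$. If two tight sets $A$ and $B$ meet, then $A\cup B$ is tight, because
$$b(A\cup B)=b(A)+b(B)-b(A\cap B)\ge\rho(A)+\rho(B)-\rho(A\cap B)-1\ge\rho(A\cup B)-1.$$
So any union $U$ of tight sets is a disjoint union of tight sets, and therefore $c(U)\le b(U)$ for all $c\in\cP$. By maximality of $b$ the tight sets cover $[n]$. Hence $|c|\le|b|$ for all $c\in\cP$, and the complex is pure.

Order the maximal elements lexicographically and let $c$ precede $b$, so that $c_i<b_i$ at the first index $i$ where they differ. Let $U$ be the union of the tight sets not containing $i$. As $c(U)\le b(U)$, $c_i<b_i$, and $|c|=|b|$, there is $j\notin U$ with $c_j>b_j$, and necessarily $j>i$. Every tight set containing $j$ contains $i$, so $b'=b-e_i+e_j$ lies in $\cP$. It is maximal and precedes $b$, and $F_b\setminus F_{b'}$ consists of the single vertex $x_{ib_i}$, which is not in $F_c$. This is the shelling condition.
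\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
By Lemma~\ref{count} the ideals $P$ and $N$ have the same Hilbert function. Hence $P$ is CS, and by Proposition~\ref{basic} and Lemma~\ref{shell} we have that $\gin(P)=N$ and $S/P$ is Cohen-Macaulay.

Normality follows from the equality $V^a=W(V,a)$, in the spirit of \cite{CH}. It shows that $\bigoplus_aV^as^a$ is the intersection of the subrings
$$B_A=\bigoplus_a\{f\in R_{|a|}:\nu_A(f)\ge a(A)\}\,s^a,\qquad A\subseteq[n],$$
of $R[s_1,\dots,s_n]$. Choose coordinates $t_1,t_2,\dots$ on $R$ such that the first $\rho(A)$ span $V_A$. Then $B_A$ is spanned by the monomials $t^cs^a$ with $|c|=|a|$ and $c_1+\dots+c_{\rho(A)}\ge a(A)$. Their exponents are the lattice points of a rational polyhedral cone, so $B_A$ is normal \cite[Section 6.1]{BH}. An intersection of normal subrings of a domain is normal, and we are done.
\end{proof}

\section{Closures of linear spaces and multiview ideals}\label{S4}

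It remains to recognize the ideals of \cite{CDG} as instances of $P$. Let $T$ be a polynomial ring whose variables have degrees in $\{e_1,\dots,e_n\}$. Let $L$ be a vector space of linear forms of $T$, not necessarily $\ZZ^n$-homogeneous, and let $J(L)$ be the ideal it generates. Denote by $J(L)^\star$ the ideal generated by the $\ZZ^n$-homogeneous elements of $J(L)$. Denote by $J(L)^{\hom}\subseteq T[y_1,\dots,y_n]$ the ideal generated by the $\ZZ^n$-homogenizations of the elements of $J(L)$, where $\deg y_i=e_i$. The latter defines the closure of the zero locus of $L$ in a product of projective spaces.

Next, let $\cA=(A_1,\dots,A_n)$ be matrices over $K$, with $A_i$ of size $d_i\times r$ and rank $d_i$. The multiview ideal $J_\cA\subseteq S$ is the ideal of the closure of the image of the rational map $\PP^{r-1}\dashrightarrow\prod_i\PP^{d_i-1}$ given by $t\mapsto(A_1t,\dots,A_nt)$.

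\begin{thm}[{\cite[Theorems 3.1 and 4.1]{CDG}}]
The ideals $J(L)^\star$, $J(L)^{\hom}$, and $J_\cA$ are CS and define normal Cohen-Macaulay domains.
\end{thm}

\begin{proof}
We show that each is an ideal $P$ as in Theorem~\ref{linear}. Since $P$ is $\ZZ^n$-graded, it suffices to compare $\ZZ^n$-homogeneous elements $F$.

For $J(L)^\star$ take $S=T$ and $R=T/J(L)$, and let $\lambda_i(x)=\bar x$ be the residue class. Then $F\in P$ if and only if $F\in J(L)$.

For $J(L)^{\hom}$ take $S=T[y_1,\dots,y_n]$ and $R=(T/J(L))[t]$, with $\lambda_i(x)=\bar x$ for $x\in T_{e_i}$ and $\lambda_i(y_i)=t$. Then $F\in P$ if and only if the form $F(\bar x,t,\dots,t)$ is zero, that is, $f=F(x,1,\dots,1)$ lies in $J(L)$. This is equivalent to $F\in J(L)^{\hom}$, because $F$ is the homogenization of $f$ times a monomial in the $y_i$.

For $J_\cA$ take $R=K[t_1,\dots,t_r]$ and let $\lambda_i$ send the variables of the $i$-th block to the entries of $A_it$. Then $F\in P$ if and only if $F(A_1t,\dots,A_nt)=0$, that is, $F\in J_\cA$.
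\end{proof}

Theorem~\ref{linear} also gives the generic initial ideals explicitly, as we illustrate on an example from \cite[Section 3]{CDG}.

\begin{ex}
Let $T=K[x_1,\dots,x_6]$ and $L=\langle x_1+x_2+x_6,\ x_2-x_3+x_5,\ x_3+x_4\rangle$, with the blocks of $T[y_1,y_2,y_3]$ ordered as
$$y_1<x_2<x_1,\qquad y_2<x_3,\qquad y_3<x_6<x_5<x_4.$$
For $J(L)^{\hom}$ one finds $\rho(\{1\})=3$, $\rho(\{2\})=2$, and $\rho(A)=4$ for all other non-empty $A$. Numbering the variables of each block from $0$, the ideal $N$ is generated by the products of variables from distinct blocks whose numbers add up to at least $4$. Hence
$$\gin(J(L)^{\hom})=(x_1x_4,\ x_2x_4,\ x_3x_4,\ x_1x_5,\ x_2x_3x_5,\ x_1x_3x_6),$$
in agreement with the computation in \cite{CDG}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AST} C. Aholt, B. Sturmfels, R. Thomas, \emph{A Hilbert scheme in computer vision}, Canad. J. Math. 65 (2013), 961--988.

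\bibitem{AB} F. Ardila, A. Boocher, \emph{The closure of a linear space in a product of lines}, J. Algebraic Combin. 43 (2016), 199--235.

\bibitem{AP} F. Ardila, A. Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. 362 (2010), 4357--4384.

\bibitem{Br} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003), 13--23.

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CS} D. Cartwright, B. Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010), 1741--1771.

\bibitem{CDG1} A. Conca, E. De Negri, E. Gorla, \emph{Universal Gr\"obner bases for maximal minors}, Int. Math. Res. Not. (2015), 3245--3262.

\bibitem{CDG} A. Conca, E. De Negri, E. Gorla, \emph{Cartwright-Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra 2 (2018), 231--257. Numbering as in arXiv:1705.00575.

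\bibitem{CDG2} A. Conca, E. De Negri, E. Gorla, \emph{Universal Gr\"obner bases and Cartwright-Sturmfels ideals}, Int. Math. Res. Not. (2020), 1979--1991.

\bibitem{CDG3} A. Conca, E. De Negri, E. Gorla, \emph{Radical generic initial ideals}, Vietnam J. Math. 50 (2022), arXiv:2108.10115.

\bibitem{CDW} A. Conca, E. De Negri, V. Welker, \emph{Generalized binomial edge ideals are Cartwright-Sturmfels}, arXiv:2512.22012.

\bibitem{CH} A. Conca, J. Herzog, \emph{Castelnuovo-Mumford regularity of products of ideals}, Collect. Math. 54 (2003), 137--152.

\bibitem{CT} A. Conca, M. C. Tsakiris, \emph{Resolution of ideals associated to subspace arrangements}, Algebra Number Theory 16 (2022), arXiv:1910.01955.

\bibitem{Ed} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial structures and their applications, Gordon and Breach, 1970, 69--87.

\bibitem{E} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

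\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. 45 (2010), 317--333.

\bibitem{HT} J. Herzog, Y. Takayama, \emph{Resolutions by mapping cones}, Homology Homotopy Appl. 4 (2002), 277--294.

\bibitem{Li} B. Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res. Not. (2018), arXiv:1310.8453.

\bibitem{MM} K. Matsuda, S. Murai, \emph{Regularity bounds for binomial edge ideals}, J. Commut. Algebra 5 (2013), 141--149.

\bibitem{MS} E. Miller, B. Sturmfels, \emph{Combinatorial commutative algebra}, Springer, 2005.

\bibitem{O} M. Ohtani, \emph{Graphs and ideals generated by some 2-minors}, Comm. Algebra 39 (2011), 905--917.

\bibitem{RPA} S. A. Rather, S. Pirzada, M. Aijaz, \emph{Binomial edge ideals of bipartite complements of even cycles}, arXiv:2609.32860.

\bibitem{R} J. Rauh, \emph{Generalized binomial edge ideals}, Adv. in Appl. Math. 50 (2013), 409--414.

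\end{thebibliography}

\end{document}
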